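\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\title{A spectral isoperimetric inequality without convexity for the negative Robin-Laplacian on the sphere and in hyperbolic space}
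\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta<0$. We prove that geodesic balls are the only maximizers of the first Robin eigenvalue $\lambda_\beta$ among all Lipschitz open sets of given perimeter that occupy at most half of $\Sp^n$. This holds for every perimeter up to and including that of the hemisphere, with no convexity or topological assumption. The same is true for all bounded Lipschitz open sets of $\Hy^n$, $n\ge3$. Both results follow from a quantitative comparison theorem under a lower Ricci bound. In $\Hy^2$ the inequality is false: for $-2/3<\beta<0$, large discs are not even local maximizers.
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, let $\Omega\subset M$ be a non-empty bounded open set with Lipschitz boundary, and let $\beta\in\R$. The lowest eigenvalue of
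\[
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega,\\
\partial_\nu u+\beta u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\nu$ is the outer unit normal, is
\begin{equation}\label{robin}
\lambda_\beta(\Omega)=\min_{w\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla w|^2\,d\mu+\beta\int_{\partial\Omega}w^2\,d\Hn}{\int_\Omega w^2\,d\mu}.
\end{equation}
We only consider $\beta<0$, for which $\lambda_\beta(\Omega)<0$. We write $|\Omega|$ for the volume and $P(\Omega)$ for the perimeter.

\medskip
Bareket \cite{B77} conjectured that the disc maximizes $\lambda_\beta$ among planar sets of given area, and Freitas and Krej\v{c}i\v{r}\'ik \cite{FK15} showed that annuli can do better. When the perimeter is fixed instead, Antunes, Freitas and Krej\v{c}i\v{r}\'ik \cite{AFK17} proved in $\R^2$ that
\begin{equation}\label{main}
\lambda_\beta(\Omega)\le\lambda_\beta(D),\qquad\text{where $D$ is a ball with }P(D)=P(\Omega).
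\end{equation}
Bucur, Ferone, Nitsch and Trombetti \cite{BFNT19} obtained \eqref{main} for convex subsets of $\R^n$. Very recently Zhao \cite{Z26} proved it for all bounded Lipschitz open sets of $\R^n$.

In curved spaces the known results are more restrictive. Khalile and Lotoreichik \cite{KL22} treated simply connected surfaces whose curvature is at most a non-negative constant. Acampora, Celentano, Cristoforoni, Nitsch and Trombetti \cite{ACCNT} proved \eqref{main}, with a stability estimate, for strongly convex subsets of $\Sp^n$. Chen and Li \cite{CL26} did the same for smooth horospherically convex subsets of $\Hy^n$, $n\ge3$. Celentano, Krej\v{c}i\v{r}\'ik and Lotoreichik \cite{CKL26} asked whether \eqref{main} holds for simply connected domains of $\Hy^2$.

\medskip
Our main result removes convexity from the theorems of \cite{ACCNT} and \cite{CL26}.

\begin{teor}\label{teo1}
Let $\beta<0$, let $\Omega$ be a non-empty bounded open set with Lipschitz boundary, and let $D$ be a geodesic ball of radius $R$ with $P(D)=P(\Omega)$. Assume that either
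\begin{enumerate}[label=(\alph*)]
\item $\Omega,D\subset\Sp^n$ with $n\ge2$, $|\Omega|\le|\Sp^n|/2$ and $R\le\pi/2$; or
\item $\Omega,D\subset\Hy^n$ with $n\ge3$.
\end{enumerate}
Then $\lambda_\beta(\Omega)\le\lambda_\beta(D)$, with equality if and only if $\Omega$ is a geodesic ball of radius $R$.
\end{teor}

In (a) the set need not be connected or lie in a hemisphere, and every perimeter that a ball can have is allowed. Without the volume bound there is no maximizer at all; see Section \ref{sec:volume}.

The proof does not use the symmetries of the ambient space. Let $\mathbb M_\ka$ be the simply connected $n$-dimensional space form of curvature $\ka\in\{-1,0,1\}$, and let $\theta>0$. We say that $M$ satisfies $(\mathrm I_{\ka,\theta})$ if $\Ric\ge(n-1)\ka$ and
\begin{equation}\label{iso}
P(E)\ge\theta P(B)\quad\text{whenever $E\subset M$, $B$ is a ball of $\mathbb M_\ka$, and }|E|=\theta|B|.
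\end{equation}
For $\ka=1$ we always take $\theta=|M|/|\Sp^n|$. The space forms satisfy $(\mathrm I_{\ka,1})$ \cite{S43}. Every $M$ with $\Ric\ge n-1$ satisfies $(\mathrm I_{1,\theta})$ by the L\'evy--Gromov inequality \cite[Appendix C]{G99}. If $\Ric\ge0$ and the asymptotic volume ratio $\theta$ is positive, then $(\mathrm I_{0,\theta})$ holds \cite{Br23}.

\begin{teor}\label{teo2}
Let $M$ satisfy $(\mathrm I_{\ka,\theta})$, with $n\ge3$ if $\ka=-1$. Let $\Omega\subset M$ be a non-empty bounded open set with Lipschitz boundary, and let $D\subset\mathbb M_\ka$ be a ball of radius $R$ with $P(\Omega)=\theta P(D)$. If $\ka=1$, assume that $|\Omega|\le|M|/2$ and $R\le\pi/2$. Then, for every $\beta<0$,
\begin{equation}\label{quant}
\lambda_\beta(D)-\lambda_\beta(\Omega)\ge c\left(\frac{\theta|D|}{|\Omega|}-1\right)\ge0,
\end{equation}
where $c>0$ depends only on $n,\ka,\beta,R$. If $\ka\ge0$, one can take $c=(|\lambda_\beta(D)|-\beta^2)(\min u/\max u)^2$, where $u>0$ is a first eigenfunction of $D$.
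\end{teor}

For $M=\R^n$ this is the estimate of \cite{Z26}. The one space form left out is a true exception, and the question of \cite{CKL26} has a negative answer.

\begin{teor}\label{teo3}
Let $-2/3<\beta<0$ and let $D\subset\Hy^2$ be a geodesic disc whose radius is large enough, depending on $\beta$. There are smooth horospherically convex domains $\Omega$, arbitrarily $C^2$-close to $D$, with $P(\Omega)=P(D)$ and $\lambda_\beta(\Omega)>\lambda_\beta(D)$.
\end{teor}

As in \cite{BFNT19,ACCNT}, our test function depends on a distance, following Payne and Weinberger \cite{PW61}. As in \cite{Z26}, the distance is measured from the boundary of a minimizing hull of $\Omega$. Lemma \ref{lem:boundary} and Case 1 of the proof of Theorem \ref{teo2} adapt Zhao's treatment of the boundary term. However, Zhao controls the inner parallel sets of the hull by translations and by a Brunn--Minkowski inequality for $p$-capacity, which are Euclidean tools. The new ingredients here are:
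\begin{enumerate}[label=(\roman*)]
\item a sharp volume bound for the inner parallel sets of outward minimizing sets (Proposition \ref{prop:parallel}), which takes the place of the Alexandrov--Fenchel inequality in \cite{ACCNT,CL26};
\item for $\ka=-1$, a hull that minimizes $P(\cdot)-(n-1)|\cdot|$, together with a monotonicity property of the radial solution that compensates for the perimeter this hull may add.
\end{enumerate}
The bound in (i) is an integrated Minkowski inequality. For Minkowski inequalities for outward minimizing sets in $\R^n$ and under $\Ric\ge0$, see \cite{AFM22,BFM24}. Our proof uses neither curvature flows nor potential theory. We enlarge a hypothetical counterexample where its mean curvature is smallest, until the isoperimetric inequality is violated.

\medskip
Section \ref{sec:tools} collects the tools. Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{sec:proof}. Section \ref{sec:remarks} contains the proof of Theorem \ref{teo3} and a discussion of the volume bound.

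\section{Notation and tools}\label{sec:tools}

In Sections \ref{sec:tools} and \ref{sec:proof}, $M$ is as in Theorem \ref{teo2}. We set $m=n-1$ and
\[
h_0=\begin{cases}m&\text{if }\ka=-1,\\0&\text{if }\ka\ge0,\end{cases}
\qquad
r_*=\begin{cases}\pi/2&\text{if }\ka=1,\\+\infty&\text{if }\ka\le0.\end{cases}
\]

\subsection{General notions}

We omit the measures $d\mu$ and $d\Hn$ from integrals. Inclusions between sets of finite perimeter are meant up to null sets. We use the Gauss--Green and coarea formulae, the lower semicontinuity of $P$, and the inequality $P(E\cup G)+P(E\cap G)\le P(E)+P(G)$; see \cite{M12}. For an open set $F\ne M$ and $t\geq0$, let
\[
d_F=d(\cdot,M\setminus F),\qquad F_t=\{d_F>t\}.
\]
We need three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The function $d_F$ is locally semiconcave in $F$ \cite{MM03}. Hence it is twice differentiable a.e.\ in $F$, and its distributional Laplacian is the sum of the pointwise one and a non-positive measure. Moreover $|\nabla d_F|=1$ a.e.\ in $F$. So the positive level sets of $d_F$ are null and, if $|F|<\infty$, then $|F_t|=\int_t^\infty P(F_\tau)\,d\tau$.
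\item\label{F2} If $G$ has finite volume and perimeter, then $e^{\eps\Delta}\mathbf 1_G\to\mathbf 1_G$ in $L^1$ and $\int_M|\nabla e^{\eps\Delta}\mathbf 1_G|\to P(G)$ as $\eps\to0^+$ \cite{CM07}.
\item\label{F3} The heat kernel of $M$ is bounded below by that of $\mathbb M_\ka$ \cite{CY81}. In particular, at time $\eps\le1$ it is at least $c(n)\eps^{-n/2}$ at distances up to $\sqrt\eps$.
\end{enumerate}

\subsection{The model functions}

Let $\sn t$ be $\sin t$, $t$, $\sinh t$ for $\ka=1,0,-1$ respectively, and let $\cn=\sn'$. Let $\sigma_n=\Hn(\Sp^{n-1})$ and
\[
A(r)=\theta\sigma_n\sn^mr,\qquad V(r)=\int_0^rA,\qquad H(r)=\frac{A'(r)}{A(r)}=m\frac{\cn r}{\sn r}.
\]
Then \eqref{iso} says that $|E|=V(r)$ implies $P(E)\ge A(r)$. The function $H$ is strictly decreasing, and $H\geq h_0$ on $(0,r_*]$. For $\ka\le0$, the function $(H-h_0)A$ is a positive multiple of $r^{m-1}$ or of $e^{-r}\sinh^{m-1}r$. Since $m\ge2$ when $\ka=-1$,
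\begin{equation}\label{growth}
(A-h_0V)'=(H-h_0)A\quad\text{is positive and non-decreasing if }\ka\le0.
\end{equation}

For $h\ge h_0$, let $f_h=\cn-\frac hm\sn$, and let $t_h\in(0,+\infty]$ be its first positive zero. Set
\[
J_h=f_h^m\ \text{ on }[0,t_h),\qquad J_h=0\ \text{ on }[t_h,+\infty),\qquad K_h=-J_h'/J_h\ \text{ on }[0,t_h).
\]
Since $K_h(0)=h\ge h_0$ and $K_h'=K_h^2/m+m\ka$, the function $K_h$ is non-decreasing. Thus $K_h\ge h$, and $J_h$ is log-concave with values in $[0,1]$. For $0<t\le r_*$, the map $h\mapsto J_h(t)=(f_h(t))_+^m$ is convex, non-increasing, and Lipschitz with constant $\sn t$. Finally, $t_{H(r)}=r$ and $J_{H(r)}(t)=A(r-t)/A(r)$ for $t\le r$.

\begin{lemma}\label{lem:concave}
If $0<t\le r_*$ and $h_0\le h\le h'$, then $h\,(1-J_{h'}(t))\le h'\,(1-J_h(t))$.
\end{lemma}
\begin{proof}
It is enough to show that $h\mapsto1-J_h(t)$ extends to a concave function on $[0,+\infty)$ that is non-negative at $0$. This is clear for $\ka\ge0$. For $\ka=-1$ we extend it by its tangent line at $h=m$. The value at $0$ is then
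\[
1-e^{-mt}-m\,e^{-(m-1)t}\sinh t=1-e^{-mt}\Bigl(1+\frac m2(e^{2t}-1)\Bigr),
\]
which is non-negative by Bernoulli's inequality, because $m\ge2$.
\end{proof}

Given $k>0$, let $\psi$ solve $\psi''+H\psi'=k^2\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. Then $s=\psi'/\psi$ is positive for $r>0$, and
\begin{equation}\label{riccati}
s'=k^2-s^2-Hs.
\end{equation}
A ball $D\subset\mathbb M_\ka$ of radius $R$ has $\lambda_\beta(D)=-k^2$ exactly when $s(R)=-\beta$, and $\psi$ is then its first eigenfunction. Let $a>0$ be defined by $a^2+h_0a=k^2$. By \eqref{riccati},
\begin{equation}\label{ident}
(A\psi^2s')'=-H'A\psi^2s,\qquad
\bigl((a-s)A\bigr)'=\bigl[a(H-h_0)-(a^2-s^2)\bigr]A.
\end{equation}

\begin{lemma}\label{lem:radial}
\begin{enumerate}[label=(\roman*)]
\item For every $n\ge2$ we have $s'>0$ and $\psi''>0$ (on $(0,\pi)$ if $\ka=1$). Moreover $s^2+h_0s<k^2$, that is $s<a$, on $(0,r_*]$.
\item If $\ka=-1$ and $n\ge3$, then $(a-s)A$ is non-decreasing.
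\end{enumerate}
\end{lemma}
\begin{proof}
The first identity in \eqref{ident} gives $s'>0$. Then $\psi''=(s'+s^2)\psi>0$, and \eqref{riccati} completes the proof of (i).

For (ii), let $\underline s=a-(H-m)/2$. Since $H'=-(H^2-m^2)/m$ and $(a+m/2)^2=k^2+m^2/4$,
\[
\underline s'+\underline s^2+H\underline s-k^2=(H^2-m^2)\Bigl(\frac1{2m}-\frac14\Bigr)\le0.
\]
As $\underline s(0^+)=-\infty$, comparison with \eqref{riccati} gives $s\ge\underline s$. Hence $a^2-s^2\le2a(a-s)\le a(H-m)$, and we conclude by the second identity in \eqref{ident}.
\end{proof}

\subsection{Outward minimizing sets}

\begin{defi}
A set $E\subset M$ of finite perimeter is \emph{admissible} if $0<|E|<\infty$ and $|E|\le V(r_*)$. We write
\[
\cP(E)=P(E)-h_0|E|.
\]
A \emph{hull} of $E$ is a minimizer of $\cP$ among the admissible sets containing $E$. An admissible set $F$ is \emph{outward minimizing} if it is a hull of itself, $|F|<V(r_*)$, and $P(F)\le A(r_*)$. In this case we define $r_F\le r_*$ by $A(r_F)=P(F)$.
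\end{defi}

The conditions involving $r_*$ are void for $\ka\le0$, and $V(r_*)=|M|/2$ for $\ka=1$. For $\ka\ge0$ these notions are variants of those in \cite{HI01}. By \eqref{iso}, an outward minimizing set satisfies $|F|\le V(r_F)$.

\begin{lemma}\label{lem:hull}
Every admissible set $E$ has a hull $F$. If $\ka\le0$, or if $P(E)<A(r_*)$, then $F$ is outward minimizing.
\end{lemma}
\begin{proof}
If $\ka=1$, then $M$ is compact and the direct method applies. Since $P(F)\le P(E)$, the last claim follows from \eqref{iso}.

Let $\ka\le0$. By \eqref{iso} and \eqref{growth}, $\cP\ge0$ and an upper bound on $\cP$ bounds the volume. Let $\ell$ be the infimum of $\cP$ over admissible supersets of $E$, and choose $G_i\supset E$ with $\cP(G_i)\le\ell+2^{-i}$. For $G,G'\supset E$ we have $\cP(G\cup G')\le\cP(G)+\cP(G')-\ell$. Therefore $\cP(G_j\cup\dots\cup G_l)\le\ell+2^{1-j}$. It follows that $U_j=\bigcup_{i\ge j}G_i$ has finite volume and $\cP(U_j)\le\ell+2^{1-j}$. The sets $U_j$ decrease, in $L^1$, to a hull of $E$.
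\end{proof}

We identify an outward minimizing set $F$ with the open set of points $x$ such that $|B_\rho(x)\setminus F|=0$ for some $\rho>0$. By the next lemma and Lebesgue's density theorem, this changes $F$ only by a null set.

\begin{lemma}\label{lem:density}
If $F$ is outward minimizing, there are $c_0,\rho_0>0$ such that $|B_\rho(x)\setminus F|\ge c_0\rho^n$ for all $x\notin F$ and $\rho\le\rho_0$. Consequently, if $F^i\supset F$ are outward minimizing and $|F^i\setminus F|\to0$, then $d_{F^i}\to d_F$ uniformly.
\end{lemma}
\begin{proof}
Let $w(\rho)=|B_\rho(x)\setminus F|>0$. By Bishop's inequality, $F\cup B_\rho(x)$ is admissible for $\rho\le\rho_0$, with $\rho_0$ independent of $x$. Comparing it with $F$ gives $P(F;B_\rho(x))\le w'(\rho)$ for a.e.\ $\rho$. Hence $P(B_\rho(x)\setminus F)\le2w'(\rho)$, and \eqref{iso} gives $w'\ge c\,w^{m/n}$. Integration proves the first claim.

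If $|F^i\setminus F|<c_0\rho^n$, no ball $B_\rho(x)$ with $x\notin F$ is contained in $F^i$. Thus $d_F\le d_{F^i}\le d_F+\rho$.
\end{proof}

\subsection{Mean curvature and inner parallel sets}

For an outward minimizing set $F$, the following quantity plays the role of the minimum of the mean curvature of $\partial F$:
\[
h(F)=\liminf_{\substack{G\supset F\\ |G\setminus F|\to0^+}}\frac{P(G)-P(F)}{|G\setminus F|}\ \ge h_0.
\]
The next lemma is a weak form of the Heintze--Karcher comparison \cite{HK78}. Similar statements for perimeter minimizers and for isoperimetric sets are proved in \cite{MS21,APPS22}.

\begin{lemma}\label{lem:laplace}
Let $F$ be outward minimizing, $h=h(F)$ and $d=d_F$. Then $h<\infty$, $d\le t_h$, and $-\Delta d\ge K_h(d)$ in $F$ in the sense of distributions.
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $y\notin F$, and let $\zeta$ be smooth near $y$, with $\zeta(y)=0$, $\nabla\zeta(y)\ne0$, and $\zeta\ge0$ outside $F$. We claim that $Z=\nabla\zeta/|\nabla\zeta|$ satisfies $h\le\dive Z(y)$.

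We may add $d(\cdot,y)^4$ to $\zeta$. For a small ball $B$ around $y$, the sets $E_\eta=(B\cap\{\zeta<\eta\})\setminus F$ then shrink to $y$ as $\eta\to0^+$, and they have positive volume. For a.e.\ small $\eta$, the Gauss--Green formula on $E_\eta$ gives
\[
P(F\cup E_\eta)-P(F)=\Hn\bigl((B\cap\{\zeta=\eta\})\setminus F\bigr)-P\bigl(F;B\cap\{\zeta<\eta\}\bigr)\le\int_{E_\eta}\dive Z.
\]
Dividing by $|E_\eta|$ and letting $\eta\to0$ proves the claim.

\textbf{Step 2.} Let $x\in F$ be a point where $d$ is twice differentiable, and let $t=d(x)$. If $\ka=1$, we discard a null set and assume $t<\pi$. Let $\gamma:[0,t]\to M$ be a minimizing geodesic from a nearest point $y\notin F$ to $x$. Given $\eps>0$, there is a smooth $\varphi\le d$ near $x$ with $\varphi(x)=t$, $\nabla\varphi(x)=\gamma'(t)$ and $\nabla^2\varphi(x)=\nabla^2d(x)-\eps\,\mathrm{Id}$.

Fix a smooth $f$ on $[0,t]$ with $f(0)=1$. Split a small $\xi\in T_yM$ into its components $\xi^\perp,\xi^\parallel$ normal and tangent to $\gamma$, and extend them by parallel transport. Define
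\[
\Gamma_\xi(\tau)=\exp_{\gamma(\tau)}\bigl(f(\tau)\xi^\perp+(1-\tau/t)\xi^\parallel\bigr),\qquad
\zeta(\exp_y\xi)=\operatorname{Length}(\Gamma_\xi)-\varphi(\Gamma_\xi(t)).
\]
Then $\zeta(y)=0$, and $\zeta\ge0$ outside $F$ because $\varphi\le d$. The first variation of length gives $\nabla\zeta(y)=-\gamma'(0)$. We apply Step 1, compute the trace of $\nabla^2\zeta(y)$ on $\gamma'(0)^\perp$ by the second variation of length, and let $\eps\to0$. Since $d$ is affine along $\gamma$, we have $\nabla^2d(x)(\gamma',\gamma')=0$, and we obtain
\[
h\le m\int_0^t(f'^2-\ka f^2)\,d\tau-f(t)^2\Delta d(x).
\]
The choice $f(\tau)=\sn(t-\tau)/\sn t$ gives $h\le H(t)$. Hence $h<\infty$ and $t\le t_h$. If $t<t_h$, we choose $f=f_h$. The first term on the right then equals $h+mf_h(t)f_h'(t)$, so $\Delta d(x)\le-K_h(t)$. The lemma follows from \ref{F1}.
\end{proof}

We now integrate this inequality up to the boundary of $F$.

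\begin{lemma}\label{lem:calibration}
Let $F,h,d$ be as in Lemma \ref{lem:laplace}. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, and assume that $w=\chi(d)K_h(d)-\chi'(d)\ge0$ a.e.\ in $F$. Then $\int_Gw\le P(G)$ for every $G\subset F$ of finite perimeter.
\end{lemma}
\begin{proof}
Let $\varphi\ge0$ be Lipschitz with compact support in $F$. Testing Lemma \ref{lem:laplace} with $\chi(d)\varphi$ gives
\begin{equation}\label{test}
\int_Fw\varphi\le\int_F\chi(d)\langle\nabla d,\nabla\varphi\rangle\le\int_F|\nabla\varphi|.
\end{equation}
Let $u_\eps=e^{\eps\Delta}\mathbf 1_G$. By \ref{F3} and Lemma \ref{lem:density}, there is $b\in(0,1/2)$ such that $u_\eps\le1-2b$ outside $F$ for all small $\eps$. So the support of $\varphi_\eps=(u_\eps-1+b)_+/b$ lies in $F$. As $\varphi_\eps$ is integrable, cutting it off at infinity shows that it satisfies $\int w\varphi_\eps\le\int|\nabla\varphi_\eps|$. By the coarea formula,
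\[
b\int_M|\nabla\varphi_\eps|=\int_M|\nabla u_\eps|-\int_0^{1-b}P(\{u_\eps>\tau\})\,d\tau.
\]
The first term on the right tends to $P(G)$ by \ref{F2}. By lower semicontinuity, the lower limit of the last integral is at least $(1-b)P(G)$. Hence $\limsup\int|\nabla\varphi_\eps|\le P(G)$. Since $\varphi_\eps\to\mathbf 1_G$ in $L^1$, Fatou's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $F\subset F'$ be outward minimizing, let $h=h(F)$, and let $t>0$. Then:
\begin{enumerate}[label=(\roman*)]
\item $|F\setminus F_t|\le P(F)\int_0^tJ_h$;
\item $|F'_t\setminus F_t|\le e^{-h_0t}|F'\setminus F|$;
\item if $d_{F'}\le d_F+\eps$ with $\eps<t$, then $|F'_t\setminus F_t|\le J_h(t-\eps)|F'\setminus F|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=d_F$. Since $d<t_h$ a.e., it suffices to prove (i) for $t<t_h$. Take
\[
\chi(\tau)=\frac{\int_\tau^tJ_h}{J_h(\tau)\int_0^tJ_h}\quad\text{for }\tau\le t,\qquad\chi(\tau)=0\quad\text{for }\tau>t.
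\]
The log-concavity of $J_h$ gives $\chi\le1$. Moreover $\chi K_h-\chi'=1/\int_0^tJ_h$ on $(0,t)$. So (i) is Lemma \ref{lem:calibration} with $G=F$.

Let $\omega(\tau)=|F'_\tau\setminus F_\tau|$. This function is absolutely continuous, and $\omega'(\tau)=P(F_\tau)-P(F'_\tau)$ a.e. Apply Lemma \ref{lem:calibration} with $G=F\cap F'_\tau$, and with $\chi$ equal to $1$ on $[0,\tau]$, equal to $0$ on $[\tau+\eta,\infty)$, and affine in between. Letting $\eta\to0$, we get for a.e.\ $\tau$
\[
P(F_\tau)+\int_{G\setminus F_\tau}K_h(d)\le P(G)\le P(F'_\tau)+P(F)-P(F\cup F'_\tau)\le P(F'_\tau)-h_0|F'_\tau\setminus F|.
\]
The last step uses that $F$ is outward minimizing. As $K_h\ge h_0$, we find $\omega'\le-h_0\omega$, which proves (ii).

In case (iii), $F'_\tau\subset F_{\tau-\eps}$ for $\tau>\eps$. Hence $\omega'(\tau)\le-K_h(\tau-\eps)\omega(\tau)$ for a.e.\ $\tau\in(\eps,t_h+\eps)$, and $\omega=0$ from $t_h+\eps$ on. Since $\omega(\eps)\le\omega(0)$, (iii) follows by integration.
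\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The main step is to show that in Lemma \ref{lem:layers}(i) one can replace $h(F)$ by the mean curvature of the model sphere with the same area.

\begin{prop}\label{prop:parallel}
If $F$ is outward minimizing, then
\begin{equation}\label{parallel}
|F\setminus F_t|\le P(F)\int_0^tJ_{H(r_F)}=V(r_F)-V\bigl((r_F-t)_+\bigr)\qquad\text{for every }t>0.
\end{equation}
\end{prop}
\begin{proof}
For $t\ge r_F$ the claim follows from $|F|\le V(r_F)$. Suppose that it fails for a set $F^0$ and some $t<r_0:=r_{F^0}$. We keep this $t$ fixed and put $N(r)=V(r)-V(r-t)$. Every outward minimizing $F\supset F^0$ has $r_F\ge r_0$, and for such $F$ we define
\[
e(F)=|F\setminus F_t|-N(r_F),\qquad\delta(F)=V(r_F)-|F|\ge0.
\]
Since $e(F^0)>0$, we can fix $\eps>0$ so that $\eta:=e(F^0)-\eps\delta(F^0)>0$.

\textbf{Step 1: a gap in the mean curvature.} Lemma \ref{lem:layers}(i) gives
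\[
e(F)\le A(r_F)\int_0^t\bigl(J_{h(F)}-J_{H(r_F)}\bigr).
\]
Hence, with $C=\int_0^t\sn$,
\begin{equation}\label{gap}
e(F)\ge\eta\quad\Longrightarrow\quad A(r_F)\bigl(H(r_F)-h(F)\bigr)\ge\eta/C.
\end{equation}
In particular $H(r_0)>0$. Fix $b>0$ with $bH(r_0)<\eta/C$.

\textbf{Step 2: a maximal counterexample.} Let $\mathcal C$ be the family of outward minimizing sets $F\supset F^0$ such that
\begin{equation}\label{class}
e(F)-\eps\delta(F)\ge\eta,\qquad\delta(F)+b\,r_F\le\delta(F^0)+b\,r_0.
\end{equation}
It contains $F^0$. There is $r_1<r_*$ such that $r_F\le r_1$ for all $F\in\mathcal C$. For $\ka\le0$ this follows from the second condition in \eqref{class}. For $\ka=1$ it follows from \eqref{gap}, because $H(\pi/2)=0$.

Choose an increasing sequence $E^j\in\mathcal C$ with
\[
|E^{j+1}|\ge\sup\{|E|:E^j\subset E\in\mathcal C\}-1/j,
\]
and let $F$ be its union. Then $|F|\le V(r_1)$ and $\cP(F)\le\liminf\cP(E^j)$. Also $\cP(E^j)\le\cP(G)$ for every admissible $G\supset F$, including $G=F$. So $F$ is outward minimizing and $P(E^j)\to P(F)$. By Lemma \ref{lem:layers}(ii), $|E^j_t|\to|F_t|$. Therefore $F\in\mathcal C$, and by construction no set of $\mathcal C$ contains $F$ and has larger volume.

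\textbf{Step 3: enlarging $F$.} Write $r=r_F$ and $h=h(F)$. By \eqref{gap}, $h<H(r)\le H(r_0)$ and
\begin{equation}\label{gap2}
bh<A(r)\bigl(H(r)-h\bigr).
\end{equation}
Choose $G^i\supset F$ with $x_i=|G^i\setminus F|\to0^+$ and $P(G^i)-P(F)=(h+o(1))x_i$. Let $F^i$ be a hull of $G^i$. By Lemma \ref{lem:hull}, it is outward minimizing for large $i$. Let $y_i=|F^i\setminus F|\ge x_i$, and write $[X]_i=X(F^i)-X(F)$ for any set function $X$. From $\cP(F)\le\cP(F^i)\le\cP(G^i)$ we get
\begin{equation}\label{incr}
h_0y_i\le[P]_i\le h_0y_i+(h-h_0+o(1))x_i.
\end{equation}
The $y_i$ are bounded, because $\cP(F^i)$ is bounded. Passing to a subsequence, $y_i\to y\ge0$. We claim that there is $c'>0$ such that, for large $i$,
\begin{equation}\label{claim}
[e]_i\ge-o(y_i),\qquad[\delta]_i+b\,(r_{F^i}-r)\le-c'y_i.
\end{equation}
Since $r_{F^i}\ge r$, this implies $[e-\eps\delta]_i>0$ for large $i$. Then $F^i\in\mathcal C$, contradicting the maximality of $F$.

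To prove \eqref{claim}, we regard $N(\rho)$ and $V(\rho)+b\rho$ as functions of $A(\rho)$. Their derivatives are
\begin{equation}\label{deriv}
\frac{dN}{dA}=\frac{1-J_{H(\rho)}(t)}{H(\rho)},\qquad\frac{d(V+b\rho)}{dA}=\frac{1+b/A(\rho)}{H(\rho)}.
\end{equation}

\emph{The case $y=0$.} By \eqref{incr}, $0\le[P]_i\le(h+o(1))y_i$. By Lemmas \ref{lem:density} and \ref{lem:layers}(iii), $|F^i_t\setminus F_t|\le(J_h(t)+o(1))y_i$. Therefore
\begin{align*}
[e]_i&\ge\Bigl(1-J_h(t)-h\,\frac{1-J_{H(r)}(t)}{H(r)}-o(1)\Bigr)y_i,\\
[\delta]_i+b\,(r_{F^i}-r)&\le\Bigl(h\,\frac{1+b/A(r)}{H(r)}-1+o(1)\Bigr)y_i.
\end{align*}
Now \eqref{claim} follows from Lemma \ref{lem:concave} and \eqref{gap2}.

\emph{The case $y>0$.} By \eqref{incr}, $[P]_i\to h_0y$. By Lemma \ref{lem:layers}(ii),
\[
|F^i\setminus F^i_t|-|F\setminus F_t|\ge(1-e^{-h_0t})y_i.
\]
If $h_0=0$, then $r_{F^i}\to r$, so $\liminf[e]_i\ge0$ and $[\delta]_i\to-y$. This gives \eqref{claim}.

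If $h_0=m$, then $J_m(t)=e^{-mt}$. By Lemma \ref{lem:concave}, the first derivative in \eqref{deriv} is at most $(1-e^{-mt})/m$, and again $\liminf[e]_i\ge0$. By \eqref{gap2} and \eqref{growth}, $bm<(H(\rho)-m)A(\rho)$ for all $\rho\ge r$. So the second derivative in \eqref{deriv} is strictly less than $1/m$ for $\rho\ge r$. Since $[P]_i\to my$, the quantity $[\delta]_i+b(r_{F^i}-r)$ has a negative limit. This proves \eqref{claim} in the last case.
\end{proof}

The next lemma transfers the boundary term from the hull to $\Omega$. For $h_0=0$ the argument is that of \cite[Lemma 3.2]{Z26}.

\begin{lemma}\label{lem:boundary}
Let $\Omega$ be as in Theorem \ref{teo2} and let $F$ be a hull of $\Omega$. If $f:M\to[0,1]$ is Lipschitz and $f=1$ outside $F$, then
\[
P(F)\le\int_{\partial\Omega}f+\int_{F\setminus\Omega}\bigl(|\nabla f|+h_0f\bigr).
\]
\end{lemma}
\begin{proof}
The function $Z=1-f+f\mathbf 1_\Omega$ satisfies $\mathbf 1_\Omega\le Z\le\mathbf 1_F$ and
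\[
|DZ|(M)=\int_{\partial\Omega}f+\int_{F\setminus\Omega}|\nabla f|,\qquad\int_MZ=|F|-\int_{F\setminus\Omega}f.
\]
By the coarea formula and the minimality of $F$,
\[
|DZ|(M)-h_0\int_MZ=\int_0^1\cP(\{Z>\tau\})\,d\tau\ge\cP(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $\alpha=-\beta$ and $\lambda_\beta(D)=-k^2$, so that $s(R)=\alpha$. We have $P(\Omega)=A(R)$ and, by \eqref{iso}, $|\Omega|\le V(R)=\theta|D|$.

Let $F$ be a hull of $\Omega$, and define $r\le r_*$ by $P(F)=A(r)$. Then $F$ satisfies \eqref{parallel}. Indeed, $F$ is outward minimizing unless $\ka=1$ and $|F|=|M|/2$. In that case equality holds in the L\'evy--Gromov inequality, which forces $M$ to be the round sphere and $F$ a hemisphere (see \cite{G99,CMo17}). For a hemisphere, \eqref{parallel} is an identity.

Let $\rho=\max\{r,R\}$ and $\Theta=A(r)/A(\rho)\le1$. Our test function is
\[
u=\frac{\psi\bigl((\rho-d_F)_+\bigr)}{\psi(\rho)}.
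\]
It is Lipschitz and equals $1$ outside $F$. With $u_0=1/\psi(\rho)$, Lemma \ref{lem:radial} gives $u_0\le u\le1$ and $|\nabla u|\le s(\rho)u$. Write $Q(E)=\int_E(|\nabla u|^2+k^2u^2)$. It suffices to prove
\begin{equation}\label{goal}
Q(\Omega)-\alpha\int_{\partial\Omega}u^2\le-c\,\bigl(V(R)-|\Omega|\bigr),
\end{equation}
since \eqref{quant} then follows from \eqref{robin} and $\int_\Omega u^2\le|\Omega|$.

We have $Q(F)=\int_Fg(d_F)$, where $g(t)=u_0^2\,(\psi'^2+k^2\psi^2)((\rho-t)_+)$. By Lemma \ref{lem:radial}(i), $g$ is non-increasing, and it equals $k^2u_0^2$ for $t\ge\rho$. Since $J_{H(r)}\le J_{H(\rho)}$, inequality \eqref{parallel} gives
\[
|F\setminus F_t|\le\Theta\bigl(V(\rho)-V(\rho-t)\bigr)\quad\text{for }t\le\rho,\qquad|F|\le V(r)\le\Theta V(\rho).
\]
The equation for $\psi$ yields $\int_0^\rho g(t)A(\rho-t)\,dt=s(\rho)A(\rho)$. Therefore
\begin{equation}\label{energy}
Q(F)=k^2u_0^2|F|-\int_0^\rho g'(t)\,|F\setminus F_t|\,dt\le s(\rho)A(r)-k^2u_0^2\bigl(\Theta V(\rho)-|F|\bigr).
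\end{equation}
We shall also use that, for every real $z$,
\begin{equation}\label{square}
|\nabla u|^2+k^2u^2-z\bigl(|\nabla u^2|+h_0u^2\bigr)=\bigl(zu-|\nabla u|\bigr)^2+(k^2-z^2-h_0z)u^2.
\end{equation}

\textbf{Case 1: $r\le R$.} This is always the case when $\ka\ge0$. Let $c_1=(k^2-\alpha^2-h_0\alpha)u_0^2$, which is positive by Lemma \ref{lem:radial}(i). Lemma \ref{lem:boundary} with $f=(u^2-u_0^2)/(1-u_0^2)$ gives
\[
A(r)+u_0^2(1-\Theta)A(R)\le\int_{\partial\Omega}u^2+\int_{F\setminus\Omega}\bigl(|\nabla u^2|+h_0u^2\bigr).
\]
Combining this with \eqref{energy}, and with \eqref{square} for $z=\alpha$, we obtain
\[
Q(\Omega)-\alpha\int_{\partial\Omega}u^2\le-k^2u_0^2\bigl(\Theta V(R)-|F|\bigr)-\alpha u_0^2(1-\Theta)A(R)-c_1|F\setminus\Omega|.
\]
By \eqref{riccati}, $\alpha A(R)=\int_0^R(k^2-s^2)A\ge(k^2-\alpha^2)V(R)$. So the right-hand side is at most $-c_1(V(R)-|\Omega|)$. This is \eqref{goal}, and for $\ka\ge0$ the constant $c_1$ is the one in the statement.

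\textbf{Case 2: $r>R$.} Here $\ka=-1$, $\rho=r$ and $\Theta=1$. Since
\[
A(r)-mV(r)\le\cP(F)\le\cP(\Omega)\le A(R),
\]
property \eqref{growth} gives $r\le r_2$ for some $r_2=r_2(n,R)$. Let $c_2=(a-s(r_2))^2/\psi(r_2)^2$. Then $0<c_2\le(a-s(r))^2u_0^2\le k^2u_0^2$. Lemma \ref{lem:boundary} with $f=u^2$, together with \eqref{energy} and with \eqref{square} for $z=a$, gives
\[
Q(\Omega)-a\int_{\partial\Omega}u^2\le-\bigl(a-s(r)\bigr)A(r)-c_2\bigl(V(r)-|F|\bigr)-c_2|F\setminus\Omega|.
\]
On the other hand, by $u\le1$ and Lemma \ref{lem:radial}(ii),
\[
(a-\alpha)\int_{\partial\Omega}u^2\le\bigl(a-s(R)\bigr)A(R)\le\bigl(a-s(r)\bigr)A(r).
\]
Adding the two inequalities and using $V(r)>V(R)$, we get \eqref{goal} with the constant $c_2$. For $\ka=-1$ we take $c=\min\{c_1,c_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
The inequality is Theorem \ref{teo2} with $M=\mathbb M_\ka$ and $\theta=1$. If equality holds, then \eqref{quant} gives $|\Omega|=|D|$. By the equality case of the isoperimetric inequality, $\Omega$ differs from a ball of radius $R$ by a null set. A Lipschitz open set is the interior of its closure, so $\Omega$ is that ball.
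\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The hyperbolic plane}

The assumption $n\ge3$ for $\ka=-1$ was used in \eqref{growth}, in Lemma \ref{lem:concave} and in Lemma \ref{lem:radial}(ii). We now show that it is necessary.

\begin{proof}[Proof of Theorem \ref{teo3}]
Let $\alpha=-\beta$, let $R$ be the radius of $D$, and let $\lambda_\beta(D)=-k^2$. We use $\psi$, $s$ and $a$ with $\ka=-1$ and $m=h_0=1$. Write
\[
S=\sinh R,\qquad T=\coth R,\qquad s_1=s'(R)>0,\qquad z=\frac{\alpha}{S^2s_1}.
\]

\textbf{Step 1: limits as $R\to\infty$.} The second identity in \eqref{ident} gives $((a-s)\sinh r)'\le ae^{-r}$. Hence $0<a-s(r)\le a/\sinh r$. Since $s(R)=\alpha$, it follows that $a\to\alpha$, that $k^2\to\alpha^2+\alpha$, and that $s(R-t)\to\alpha$ for each fixed $t$. The first identity in \eqref{ident} and the bound $s\le\alpha$ on $[0,R]$ give
\[
\frac1z=\frac{S}{\alpha\psi(R)^2}\int_0^R\frac{s\psi^2}{\sinh r}\,dr\ge\frac1\alpha\int_0^Rs(R-t)\,e^{(1-2\alpha)t}\,dt.
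\]
By Fatou's lemma,
\begin{equation}\label{zlim}
\limsup_{R\to\infty}z\le z_\infty:=(2\alpha-1)_+<1/3.
\end{equation}
From now on $R$ is so large that $z<1$.

\textbf{Step 2: the second variation.} In polar coordinates $(r,\vartheta)$, let
\[
\Omega_\eps=\{r<R+\xi(\vartheta)\},\qquad\xi=\eps\cos2\vartheta+b_\eps,
\]
where $b_\eps$ is chosen, by the implicit function theorem, so that $P(\Omega_\eps)=P(D)$. The length element is $\sqrt{\sinh^2(R+\xi)+\xi'^2}\,d\vartheta$, and expanding it gives
\[
b_\eps=-\frac{\eps^2}{4T}\Bigl(1+\frac4{S^2}\Bigr)+O(\eps^3).
\]
As $\partial D$ has curvature $T>1$, the domain $\Omega_\eps$ is horospherically convex for small $\eps$.

The first eigenvalue is simple. So $\lambda_\beta(\Omega_\eps)$, and a positive eigenfunction pulled back to $D$, depend smoothly on $\eps$. Write this eigenfunction as $\psi\chi_\eps$, with $\chi_0=1$. Green's formula gives
\[
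\bigl(\lambda_\beta(\Omega_\eps)+k^2\bigr)\int_{\Omega_\eps}\psi^2\chi_\eps=I(\eps):=\int_0^{2\pi}\chi_\eps\psi^2\Bigl(s\sinh r-\alpha\sqrt{\sinh^2r+\xi'^2}\Bigr)\Big|_{r=R+\xi}\,d\vartheta.
\]
The expression in brackets is $\eps Ss_1\cos2\vartheta+O(\eps^2)$. Hence $I(\eps)=O(\eps^2)$, and the first derivative of the eigenvalue vanishes. It follows that $\dot\chi=\partial_\eps\chi_\eps|_{\eps=0}$ satisfies
\[
\Delta(\psi\dot\chi)=k^2\psi\dot\chi\ \text{ in }D,\qquad\partial_r\dot\chi=-s_1\cos2\vartheta\ \text{ on }\partial D.
\]
This determines $\dot\chi$ up to an additive constant, which we fix by normalizing $\chi_\eps$.

Let $q=2s\coth r-k^2$, so that $\psi q=\psi'\coth r-\psi''=O(r^2)$ near $0$. Differentiating the equation for $\psi$ shows that $\psi q\cos2\vartheta$ solves $\Delta w=k^2w$. Moreover $q'(R)=2s_1(T-z)>0$. Thus
\[
\dot\chi=-\frac{q(R)}{2(T-z)}\cos2\vartheta\qquad\text{on }\partial D.
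\]
Expanding $I$ to second order,
\[
\frac{I(\eps)}{S\psi(R)^2}=\int_0^{2\pi}\bigl(1+\eps\dot\chi+(2\alpha+T)\xi\bigr)\Bigl(s_1\xi+\frac{s''(R)}2\xi^2-\frac{\alpha\,\xi'^2}{2S^2}\Bigr)d\vartheta+O(\eps^3).
\]
We insert the value of $b_\eps$ and the identities $s''(R)=-(2\alpha+T)s_1+\alpha/S^2$ and $T^2=1+S^{-2}$. The result is
\[
I(\eps)=\pi S\psi(R)^2s_1\,\Gamma\,\eps^2+O(\eps^3),\qquad
\Gamma=\alpha-\frac{3z}2-\frac3{2TS^2}-\frac{2T\alpha-k^2}{2(T-z)}.
\]

\textbf{Step 3: the sign of $\Gamma$.} By Step 1, $2T\alpha-k^2\to\alpha(1-\alpha)>0$. So \eqref{zlim} yields
\[
\liminf_{R\to\infty}\Gamma\ge\alpha-\frac{3z_\infty}2-\frac{\alpha(1-\alpha)}{2(1-z_\infty)}=
\begin{cases}
\alpha(1+\alpha)/2&\text{if }0<\alpha\le1/2,\\[2pt]
3(2-3\alpha)/4&\text{if }1/2<\alpha<2/3.
\end{cases}
\]
Hence $\Gamma>0$ for large $R$, and then $\lambda_\beta(\Omega_\eps)>-k^2$ for all small $\eps\ne0$.
\end{proof}

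We do not know whether \eqref{main} holds in $\Hy^2$ when $\beta\le-2/3$, or when the perimeter is small.

\subsection{The volume bound on the sphere}\label{sec:volume}

If $P(\Omega)<\sigma_n$, the isoperimetric inequality leaves two possibilities: $|\Omega|\le|D|$ or $|\Omega|\ge|\Sp^n\setminus D|$. The volume bound in Theorem \ref{teo1}(a) selects the first. In the second, one might expect the complement of $D$ to be optimal, but this is false. For every $L>0$,
\[
\sup\bigl\{\lambda_\beta(\Omega):\Omega\subset\Sp^n\text{ Lipschitz},\ P(\Omega)=L\bigr\}=\frac{\beta L}{|\Sp^n|},
\]
and the supremum is not attained.

Indeed, constant test functions give $\lambda_\beta(\Omega)\le\beta L/|\Omega|<\beta L/|\Sp^n|$. For the converse we perforate the sphere, as Girouard and Lagac\'e \cite{GL21} do for Steklov eigenvalues. Let $\{x_i\}$ be a maximal $\ell$-separated set. Its Voronoi cells $W_i$ are convex, and $B_{\ell/2}(x_i)\subset W_i\subset\overline{B_\ell(x_i)}$. Let $\Omega_\ell$ be the complement of the closed balls $B_i$ centred at $x_i$ with $P(B_i)=L|W_i|/|\Sp^n|$. Then $P(\Omega_\ell)=L$, and the radii $\rho_i$ are comparable to $\ell^{n/(n-1)}$.

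Let $w\in H^1(\Omega_\ell)$, and let $\bar w_i$ be its mean on $W_i\setminus B_i$. The Poincar\'e constant of this set is $O(\ell^2)$, as one sees by extending $w$ into the hole. Integrating along radii from $\partial B_i$ to the shell $B_{\ell/2}(x_i)\setminus B_{\ell/4}(x_i)$ then gives
\[
\int_{\partial B_i}(w-\bar w_i)^2\le C\bigl(\rho_i\log(\ell/\rho_i)+\ell^2\bigr)\int_{W_i\setminus B_i}|\nabla w|^2.
\]
Summing over $i$, we find that for every $\eta>0$ and all small $\ell$,
\[
\int_{\partial\Omega_\ell}w^2\le(1+\eta)\frac L{|\Sp^n|}\int_{\Omega_\ell}w^2+\frac1{|\beta|}\int_{\Omega_\ell}|\nabla w|^2.
\]
By \eqref{robin}, $\lambda_\beta(\Omega_\ell)\ge(1+\eta)\beta L/|\Sp^n|$, which proves the claim.

\end{document}
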